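\documentclass[12pt,a4paper]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*,noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\demo}{\hfill$\diamond$}

\begin{document}

\title{\sc Optimal tests under observable falsification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver uses a test to decide whether to approve an agent who can falsify the test's input. She observes how he falsifies, and interprets grades accordingly. Perez-Richet and Skreta (2022) found the optimal test when there are two states and the agent is kept from swapping them. I find it for every prior when falsification is free and unrestricted. The test applies a single lenient cutoff and reports the verdict with random, publicly announced reliability. Every optimal test sometimes fails compliant states and uses a continuum of failing grades. Across all priors and falsification costs, the receiver secures a share $0.345\ldots$ of her full-information payoff, and I show that this constant is sharp. If the state can only be overstated, she secures one half.
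\end{abstract}

\section{Introduction}

Those who are tested often control what the test gets to see. Manufacturers prepare cars for emissions tests, banks prepare balance sheets for stress tests, and schools prepare pupils for exams. A single manipulation may be impossible to detect even when the general practice is well known. Manipulation then has an implicit price, because grades that are known to be inflated stop convincing their audience. This paper asks how much information a test can extract by exploiting that price.

I work in the model of observable falsification of \citet{PS22}. An agent seeks approval, and a receiver wishes to approve only when the state is non-negative. The agent commits to a way of falsifying the state before it enters the test. The receiver sees his strategy and the resulting grade, and then decides. When falsification is free, this is also a problem of Bayesian persuasion \citep{KG11} in which the receiver first chooses a noisy channel and the sender must then speak through it.

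The difficulty is that grades cannot be reduced to recommendations. Two grades that both lead to approval in equilibrium may be treated differently after a deviation, and this is what disciplines the agent. Perez-Richet and Skreta solve the problem for two states, under conditions that stop the agent from swapping them. The deviations that matter are then described by one number, the rate at which the bad state imitates the good one. With a general prior and no restrictions, a deviation is an arbitrary Markov kernel on the state space.

I solve the problem with free falsification for every prior. The resulting test remains immune to falsification under any cost function. This lets me also determine exactly what share of her full-information payoff the receiver can count on across all priors and costs.

\subsection{Example and overview of the results}\label{sec:example}

Let the state be $-3$, $-1$ or $1$ with equal probabilities. The receiver earns the state if she approves and zero otherwise, so full information is worth $1/3$ to her. A fully revealing test is worth nothing. The agent presents state $-1$ as state $1$, the top grade leaves the receiver just willing to approve, and he is approved with probability $2/3$.

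Now let the test report `pass' or `fail' according to whether its input is $1$. Half of the time the report is exact, and otherwise it is wrong with probability $1/5$. The receiver is told which case applies. If the agent is honest, a noisy pass has posterior mean zero, so both kinds of pass are approved. He obtains $\frac12\cdot\frac13+\frac12\cdot\frac25=\frac{11}{30}$. If he dilutes input $1$ with bad states, the noisy pass is rejected and he obtains at most $\frac12\cdot\frac23=\frac{10}{30}$. Honesty is optimal, and the receiver earns $1/6$.

It may seem wasteful ever to fail the good state. Suppose instead that the noisy report always passes input $1$, and passes the other inputs with probability $1/4$. Honesty now gives the agent $5/12$. But a failing grade has become conclusive evidence about the input, and he can reverse its meaning. He presents states $1$ and $-1$ as $-3$, and state $-3$ as $1$. The receiver then approves after a \emph{failing} grade, which has probability $7/12$, and she earns nothing. A test must guard against both dilution and reversal.

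\paragraph{The optimal test.}
Theorem~\ref{thm:optimal} shows that these two families of deviations determine the receiver's value for every prior. It gives a formula for this value and a test that attains it. The test sorts inputs by one cutoff and reports the result with random reliability. In the example it yields $(\sqrt e-1)/(2+\sqrt e/2)\approx0.23$.

\paragraph{Leniency and false negatives.}
Theorem~\ref{thm:structure} describes what all optimal tests have in common. The cutoff lies strictly below the receiver's own standard. States above it are sometimes rejected, states below it are approved at least as often as that, and a continuum of failing grades is needed. By contrast, the two-state test of Perez-Richet and Skreta has one failing grade, which the good state never receives.

\paragraph{The receiver's guarantee.}
Their test delivers at least half of the full-information payoff. Theorem~\ref{thm:guarantee} shows that the best constant valid for all priors and costs is $0.345\ldots$, and that priors with three states approach it. Proposition~\ref{prop:upward} shows that one half remains valid for all priors if the agent can only overstate the state. I do not determine the optimal test for each particular positive cost function. For those, the results give bounds that become exact as costs vanish.

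\subsection{Literature}

The closest work is \citet{PS22}, together with its earlier version \citep{PS18}. They treat covert falsification with a continuum of states, and characterize the optimal test under observable falsification with two states. Three ideas used here are theirs: deterring falsification by devaluing grades, spreading grades so that the agent is indifferent across a range of falsification levels, and obtaining a guarantee of one half from three grades. In their two-state solution, reversal is ruled out by a restriction on falsification or by its cost. I know of no earlier solution for general priors, or for free and unrestricted falsification. The new steps are an inequality that bounds every test using only two of its inputs, the joint treatment of dilution and reversal, and the worst-case analysis.

Similar indifference-inducing distributions appear in \citet{RS17} and \citet{CS20}. Deviations that make a favorable message more frequent by lowering the belief behind it are also the main tool of \citet{Esc25}. There they are hidden from the receiver and limited by hard evidence. In Lemma~\ref{lem:dilution} below they are public and limited by noise. Other models of design with manipulable inputs include \citet{FK22} and \citet{CD26}, in which manipulation is costly and unobserved.

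\citet{LT19} and \citet{TT21} study persuasion through an exogenous noisy channel. \citet{Kos20} lets a mediator choose a garbling on a fixed signal space, simultaneously with the sender, and shows that the receiver may gain. Theorem~\ref{thm:optimal} identifies the receiver's best channel in approval problems. \citet{Ich19} instead restricts what the sender can learn. \citet{BBK07} and \citet{Whi19} show that noise can help the receiver when the sender has no commitment power.

\paragraph{Roadmap.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:optimal} derives the optimal test, Section~\ref{sec:guarantee} the sharp guarantee, and Section~\ref{sec:upward} the guarantee under upward falsification. The longer proofs are in the appendices.

\section{Model}\label{sec:model}

The state $s$ is drawn from a prior $\pi$ on a Borel set $S\subseteq\mathbb R$, with $\E|s|<\infty$. Approval gives the receiver $s$ and the agent $1$, and rejection gives both $0$. States $s\ge0$ are called \emph{compliant}. Throughout,
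\[
D\equiv-\E[s]>0
\qquad\text{and}\qquad
G\equiv\E[s^+]>0 .
\]
Thus an uninformed receiver rejects, and a fully informed one earns $G$.

\subsection{Tests, falsification and solution concept}

A \emph{test} $\tau$ is a Markov kernel from $S$ to a measurable space of grades. I write $\tau_i$ for the distribution of grades at input $i\in S$. After seeing the test, the agent chooses a \emph{falsification strategy} $\phi$, a Markov kernel from states to inputs. He pays $C(\phi)\in[0,\infty]$. The only assumption on $C$ is that honesty, the identity kernel, costs nothing. Falsification is \emph{free} if $C\equiv0$.

The receiver observes $\tau$, $\phi$ and the grade. She approves iff her posterior mean is non-negative. Let $U(\tau,\phi)$ be the probability of approval and $W(\tau,\phi)$ her expected payoff. The pair $(\tau,\phi)$ is an \emph{equilibrium} if $\phi$ maximizes $U(\tau,\cdot)-C(\cdot)$. The \emph{receiver's value} $W^*(\pi,C)$ is the supremum of $W$ over all equilibria of all tests. Remark~\ref{rem:ties} shows that my lower bounds in Sections~\ref{sec:optimal} and~\ref{sec:guarantee} do not depend on how the agent breaks ties.

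\subsection{Cutoff rules}

A \emph{rule} is a measurable function $\alpha:S\to[0,1]$. Its \emph{mass} is $\E[\alpha]$ and its \emph{quality} is $\E[s\alpha]$. One should think of $\alpha(s)$ as the probability that state $s$ is sent to a particular input. The largest mass compatible with quality $y$ is
\[
m(y)\equiv\sup\{\E[\alpha]:\E[s\alpha]\ge y\},\qquad y\in(-D,G].
\]
For $\sigma\ge0$, let
\[
K(\sigma)\equiv\E[(s+\sigma)^+],
\qquad
Y(\sigma)\equiv\big[\,\E[s\one_{\{s\ge-\sigma\}}],\ \E[s\one_{\{s>-\sigma\}}]\,\big].
\]
Say that a rule \emph{has cutoff} $-\sigma$ if it almost surely equals $1$ above $-\sigma$ and $0$ below. Then $Y(\sigma)$ is the set of qualities of such rules. Every rule satisfies
\begin{equation}\label{eq:cutoff}
\E[s\alpha]+\sigma\E[\alpha]\le K(\sigma),
\end{equation}
with equality iff it has cutoff $-\sigma$.

The solution is expressed through three functions on $[0,G]$:
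\[
J(t)\equiv\int_0^t\frac{dv}{v+Dm(v)},
\qquad
I(t)\equiv D\big(e^{J(t)}-1\big),
\qquad
h(t)\equiv I'(t).
\]
By construction,
\begin{equation}\label{eq:ode}
\big(t+Dm(t)\big)h(t)=D+I(t)=De^{J(t)}.
\end{equation}

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item For each $y\in(-D,G]$, the value $m(y)$ is attained by a non-decreasing cutoff rule $\alpha_y$ that has quality $y$ and equals $1$ on compliant states. If $y\in Y(\sigma)$, then $y+\sigma m(y)=K(\sigma)$.
\item $m$ is continuous and strictly decreasing, with values in $(0,1)$.
\item $h$ is positive, continuous and strictly increasing, and $hm\le1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:prelim}.

\section{Optimal tests}\label{sec:optimal}

\subsection{A bound on every test}

Take any two inputs. The agent can send states to the first according to $\alpha_t$, and send the remaining states to the second. By lowering $t$ he uses the first input more often, but he loses the grades that no longer convince the receiver. If none of these deviations is very rewarding, the two inputs cannot be very easy to tell apart.

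\begin{lemma}[Dilution]\label{lem:dilution}
Fix a test $\tau$ and let $V\equiv\sup_\phi U(\tau,\phi)$. Let $Q$ and $R$ be the grade distributions of two inputs, and let $B$ be a measurable set of grades. Then
\begin{equation}\label{eq:dilution}
t\big(Q(B)-R(B)\big)-DR(B)\le VI(t)\qquad\text{for all }t\in[0,G].
\end{equation}
If $V>0$ and equality holds at some $t>0$, then $B$ is uncountable.
\end{lemma}

\begin{proof}
Let $\psi_Q$ and $\psi_R$ be densities with respect to $Q+R$, and define
\[
\Phi(t)\equiv\int_B\big(t(\psi_Q-\psi_R)-D\psi_R\big)^+\,d(Q+R).
\]
This function is convex and Lipschitz, vanishes at $0$, and majorizes the left side of \eqref{eq:dilution}. Let $B_t$ be the subset of $B$ on which $t(\psi_Q-\psi_R)\ge D\psi_R$. The affine function $t'\mapsto t'(Q-R)(B_t)-DR(B_t)$ supports $\Phi$ at $t$. Hence, wherever $\Phi$ is differentiable,
\[
(Q-R)(B_t)=\Phi'(t),\qquad DR(B_t)=t\Phi'(t)-\Phi(t).
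\]

Let the agent use the first input with probability $\alpha_t(s)$ and the second otherwise. The signed measure $\E[s\one_{\{\text{grade}\,\in\,\cdot\}}]$ is then $t(Q-R)-DR$, so grades in $B_t$ are almost surely approved. Therefore $V\ge R(B_t)+m(t)(Q-R)(B_t)$, that is,
\[
\big(t+Dm(t)\big)\Phi'(t)\le DV+\Phi(t)\qquad\text{for almost every }t\in[0,G].
\]
It follows that $(DV+\Phi)e^{-J}$ is non-increasing. Since it starts at $DV$, we get $\Phi\le VI$.

If \eqref{eq:dilution} binds at $t_0>0$, this monotone function is constant on $[0,t_0]$, so $\Phi=VI$ there. When $V>0$, Lemma~\ref{lem:rules}(iii) makes the second derivative of $\Phi$ a non-zero atomless measure on $(0,t_0)$. If $B$ were countable, $\Phi$ would be a countable sum of positive parts of affine functions, and its second derivative would be purely atomic.
\end{proof}

Now fix any pair $(\tau,\phi)$, and let $A$ be its set of approved grades. Put
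\[
q\equiv\sup_{i\in S}\tau_i(A),\qquad r\equiv\inf_{i\in S}\tau_i(A).
\]
Apply the lemma to inputs that approach these two bounds. Do so first with $B=A$, and then with the complement of $A$ and the inputs interchanged. For all $t\in[0,G]$, this gives
\begin{align}
t(q-r)-Dr&\le VI(t),\label{eq:pass}\\
t(q-r)-D(1-q)&\le VI(t).\label{eq:fail}
\end{align}
The first inequality says that deterring dilution requires false positives. The second says that deterring reversal requires false negatives. No other constraint will be needed.

\subsection{Cutoff tests with random reliability}

For $0\le z\le y\le G$, define
\begin{equation}\label{eq:Gamma}
\Gamma(z,y)\equiv\frac{h(z)\big(y+Dm(y)\big)-D}{N(z,y)},
\quad
N(z,y)\equiv2+h(z)\big(1-m(y)-m(z)\big).
\end{equation}
By Lemma~\ref{lem:rules}, $N(z,y)\ge h(z)>0$ and $\Gamma$ is continuous. By \eqref{eq:ode}, $\Gamma(y,y)=I(y)/N(y,y)$. The maximum
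\[
w^*\equiv\max_{0\le z\le y\le G}\Gamma(z,y)
\]
therefore exists and is positive.

\begin{definition}[The test $\tau^{z,y}$]\label{def:test}
Suppose $\Gamma(z,y)>0$, and let $u\equiv1/N(z,y)$. Define measures $\rho^-$ on $[0,z]$ and $\rho^+$ on $[0,y]$, each of total mass $uh(z)$, by
\[
\rho^-[0,t]=uh(t)\quad\text{for }t\le z,
\qquad
\rho^+[0,t]=\frac{\Gamma(z,y)}{I(y)}\,h(t)\quad\text{for }t<y.
\]
The grades are pairs $(\text{pass},t)$ and $(\text{fail},t)$. Let $Q$ and $R$ be the following distributions:
\[
\begin{array}{c|cc}
 & (\text{pass},t) & (\text{fail},t)\\ \hline
Q & (1+t/D)\,\rho^+(dt) & (t/D)\,\rho^-(dt)\\
R & (t/D)\,\rho^+(dt) & (1+t/D)\,\rho^-(dt)
\end{array}
\]
The test assigns to input $i$ the distribution $\alpha_y(i)Q+(1-\alpha_y(i))R$.
\end{definition}

Appendix~\ref{app:optimal} checks that the test is well defined. The label of a grade reports on which side of the cutoff the input lies, and $t$ measures how unreliable that report is. A grade $(\text{pass},t)$ is approved exactly when the rule by which states are sent to $Q$ has quality at least $t$.

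\begin{theorem}[Optimal test]\label{thm:optimal}
Let $(z,y)$ maximize $\Gamma$.
\begin{enumerate}
\item For every cost function, honesty is a best response to $\tau^{z,y}$ and gives the receiver $w^*$. Moreover, $w^*<G$.
\item If falsification is free, this test is optimal: $W^*(\pi,0)=w^*$.
\item If $C\le\kappa$, then $w^*\le W^*(\pi,C)\le w^*+(D+w^*)\kappa$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:optimal}. It verifies that the test deters every falsification strategy, and obtains a matching bound from a weighted sum of \eqref{eq:pass} and \eqref{eq:fail}.

\begin{remark}[Receiver-optimal noise]
The upper bound never uses the fact that the set of inputs is $S$, and the construction needs only the two distributions $Q$ and $R$. Thus, if the receiver may choose any channel through which a Bayesian persuader must communicate, her value is $w^*$ and two inputs suffice.
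\end{remark}

\begin{remark}[Ties]\label{rem:ties}
The agent has many best responses to $\tau^{z,y}$. For every $\eta>0$, however, there is a test under which honesty is optimal and \emph{every} best response gives the receiver at least $(1-\eta)w^*$. See Appendix~\ref{app:ties}.
\end{remark}

\subsection{Leniency and false negatives}

The next definition collects the first-order conditions for maximizing $\Gamma$, given a guess $w$ of its maximum.

\begin{definition}[Balanced triples]
Let $w\in(0,G)$. A triple $(\sigma,z,y)$ is \emph{$w$-balanced} if $0<\sigma\le D+w$, $0<z\le y$, $y\in Y(\sigma)$, and
\begin{equation}\label{eq:balanced}
(D+2w-\sigma)z=D\big(K(\sigma)-w\big),
\qquad
(D+w-\sigma)(y-z)=0 .
\end{equation}
Its \emph{slack} is
\[
\Delta\equiv J(z)-\ln\frac{D+2w}{D+2w-\sigma}.
\]
\end{definition}

\begin{lemma}[Checking a guess]\label{lem:balanced}
For every $w\in(0,G)$ a $w$-balanced triple exists. For any such triple, $\Delta\ge0$ implies $w^*\ge w$, and $\Delta\le0$ implies $w^*\le w$.
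\end{lemma}

\begin{theorem}[Properties of all optimal tests]\label{thm:structure}
Let falsification be free, and let $(\sigma,z,y)$ be $w^*$-balanced. In every equilibrium that gives the receiver $w^*$:
\begin{enumerate}
\item Almost all states above $-\sigma$ are approved with the same probability $q$, and almost all states below $-\sigma$ with the same probability $r<q$.
\item $0<1-q\le r$.
\item The distribution of rejected grades is not concentrated on a countable set.
\item If $\sigma<D+w^*$, then $r=1-q$, and the distribution of approved grades is not concentrated on a countable set either.
\end{enumerate}
\end{theorem}

Both results are proved in Appendix~\ref{app:optimal}. Since $\sigma>0$, mildly non-compliant states are treated exactly like the best ones. Approving them is a cheap way of raising the agent's equilibrium payoff, which makes dilution and reversal less tempting. Both cases of the second condition in \eqref{eq:balanced} occur, as the following examples illustrate. Their decimal values are rounded numerical solutions of $\Delta=0$.

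\begin{example}[Uniform prior]
Let $s$ be uniform on $[-2,1]$, so that $D=1/2$ and $G=1/6$. The cutoff $-\sigma$ has quality $y=(1-\sigma^2)/6$ and mass $(1+\sigma)/3$. With $z=y$,
\[
J(z)=\frac23\ln\frac{(1+\sigma)(2-\sigma)^2}{2},
\qquad
w=\frac{\sigma(1+\sigma)(2-\sigma)}{5-2\sigma^2}.
\]
The slack vanishes at $\sigma\approx0.256$, where $w^*\approx0.115$. The test errs with probability about $0.05$ on each side of the cutoff, and the receiver keeps $69\%$ of her full-information payoff. \demo
\end{example}

\begin{example}[Two states]
Let $s=1$ with probability $2/5$ and $s=-1$ otherwise. Then $D=1/5$, $G=2/5$ and $e^{J(t)}=(1+5t)^{5/4}$. The solution has $\sigma=D+w^*$, $y=G$, $z\approx0.253$ and $w^*\approx0.258$. The bad state is approved with probability about $0.19$, and the good state is rejected with probability about $0.08$. \demo
\end{example}

\section{The receiver's guarantee}\label{sec:guarantee}

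How much of her full-information payoff can the receiver keep, whatever the prior and the falsification technology? For $\sigma,g>1$, let
\[
f(\sigma,g)\equiv\sigma\ln\frac{(2g-1)(\sigma-1)}{(g-1)\sigma}+\ln\frac{g-1}{\sigma^2-1}.
\]

\begin{theorem}[Sharp guarantee]\label{thm:guarantee}
There is a unique $g^*\in(2.89,2.9)$ such that $\min_{\sigma\in[2,2.2]}f(\sigma,g^*)=0$. For every prior and every cost function,
\[
W^*(\pi,C)\ge G/g^* .
\]
The constant $1/g^*\approx0.3455$ cannot be increased, even for priors with three states and free falsification.
\end{theorem}

The proof is in Appendix~\ref{app:guarantee}. The idea is that at a balanced triple, $m$ lies below both $1$ and the supporting line given by \eqref{eq:cutoff}. Replacing $m$ by the smaller of these two bounds can only lower the slack. This reduces a problem about all priors to an inequality in three real variables.

In the worst case, almost all probability is on one moderately bad state. There is also a rare excellent state and a rare disastrous one. The agent cares almost only about the first, while the receiver's gain comes entirely from the second. The third forces the test to contain an input that often fails, and so gives the agent a means of reversal.

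\section{Upward falsification}\label{sec:upward}

In some applications the agent can exaggerate the state but cannot understate it. Say that falsification is \emph{upward} if $C(\phi)=\infty$ unless $\phi$ maps each state $s$ to inputs no lower than $s$. The three-grade idea of \citet{PS18} then extends to every prior.

\begin{proposition}[One half]\label{prop:upward}
If falsification is upward, there is a test with three grades under which honesty is optimal and the receiver earns $G/2$.
\end{proposition}

The test gives the agent a reward that is worth nothing to the receiver and that any exaggeration destroys.

\begin{proof}
For small $\eta>0$, let $p(s)\equiv(1-\eta)\alpha_y(s)+\eta e^{\min\{s,0\}}$, with $y$ chosen so that $\E[sp]=0$. As $\eta\to0$ we have $y\to0$ and $\E[p]\to m(0)$. Fix $\eta$ such that $\E[p]+\pi(s\ge0)>m(0)$. The function $p$ equals $1$ on compliant states. On the other states it is strictly increasing and below $1$.

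At input $i$, the test gives the grade `high' with probability $\frac12\one_{\{i\ge0\}}$, `medium' with probability $\frac12p(i)$, and `low' otherwise. Under honesty the first two grades are approved. The receiver earns $G/2$ and the agent earns more than $m(0)/2$.

Upward falsification of compliant states changes nothing. If non-compliant states are falsified with positive probability, `medium' has a negative posterior mean and is rejected. So is `low', which only non-compliant states can receive. Finally, `high' is approved only if the rule by which states are sent to compliant inputs has non-negative quality, and then its probability is at most $m(0)/2$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:rules}}\label{app:prelim}

Write $Y(\sigma)=[Y_-(\sigma),Y_+(\sigma)]$. The function $Y_-$ is non-increasing and right-continuous, and its left limits are given by $Y_+$. It starts at $G$ and tends to $-D$. So every $y\in(-D,G]$ lies in some $Y(\sigma)$.

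(i) If $y\in Y(\sigma)$ and $\sigma>0$, take the rule that equals $1$ above $-\sigma$ and $0$ below, and choose its value at $-\sigma$ to make its quality $y$. It attains equality in \eqref{eq:cutoff}, so no rule of quality at least $y$ has larger mass. If $\sigma=0$, then $y=G=K(0)$ and the rule $\one_{\{s\ge0\}}$ works.

(ii) We have $m\ge\pi(s\ge0)>0$. Also $m<1$, because a rule of mass $1$ has quality $-D$. If $y<y'$ and $y\in Y(\sigma)$, then \eqref{eq:cutoff} and (i) give $\sigma(m(y)-m(y'))\ge y'-y>0$. Mixing rules shows that $m$ is concave, hence continuous on $(-D,G)$. A rule of quality at least $y$ satisfies $\E[s^-\alpha]\le G-y$. Therefore $m(y)\le\pi(s>-\delta)+(G-y)/\delta$ for every $\delta>0$, which gives continuity at $G$.

(iii) Positivity and continuity follow from \eqref{eq:ode}. For $t<t'$,
\[
J(t')-J(t)\ge\ln\frac{t'+Dm(t)}{t+Dm(t)}>\ln\frac{t'+Dm(t')}{t+Dm(t)},
\]
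so $h(t')>h(t)$. Thus $I(t)\le th(t)$, strictly if $t>0$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:hm}
D\big(1-h(t)m(t)\big)=th(t)-I(t)\ge0 .
\end{equation}
This completes the proof. \qed

\section{Proofs for Section~\ref{sec:optimal}}\label{app:optimal}

\subsection{Proof of Theorem~\ref{thm:optimal}(i)}

Write $\Gamma=\Gamma(z,y)>0$. Since $\Gamma(0,0)=0$, we have $y>0$. Let
\[
a\equiv uh(z),\qquad r\equiv u-am(y),\qquad r'\equiv u-am(z).
\]
By \eqref{eq:Gamma}, $a+r+r'=1$ and $\Gamma=ay-Dr$.

\emph{The test is well defined.} By \eqref{eq:ode} and $h(z)\le h(y)$,
\[
\Gamma=a\,\frac{D+I(y)}{h(y)}-\frac{Da}{h(z)}\le\frac{aI(y)}{h(y)}.
\]
So $u^+\equiv\Gamma/I(y)$ satisfies $u^+\le a/h(y)\le u$. In particular, the atom of $\rho^+$ at $y$ is non-negative. Integration by parts and \eqref{eq:hm} give
\[
\int t\,d\rho^+=ay-\Gamma=Dr,
\qquad
\int t\,d\rho^-=u\big(zh(z)-I(z)\big)=Dr'.
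\]
Hence $Q$ and $R$ both have total mass $a+r+r'=1$.

\emph{Honesty is optimal.} Under any falsification strategy, the grade in state $s$ has distribution $\alpha(s)Q+(1-\alpha(s))R$ for some rule $\alpha$. Let $x$ be its quality and $n$ its mass. The rule $1-\alpha$ has quality $x'=-D-x$ and mass $n'=1-n$.

On passing grades, the law of the grade is $(n+t/D)\rho^+(dt)$, and the signed measure $\E[s\one_{\{\text{grade}\,\in\,\cdot\}}]$ is $(x-t)\rho^+(dt)$. On failing grades the same formulas hold with $(n',x',\rho^-)$. So, almost surely, $(\text{pass},t)$ is approved iff $t\le x$, and $(\text{fail},t)$ is approved iff $t\le x'$. At most one of $x$ and $x'$ is non-negative. If neither is, the agent is never approved.

If a measure $\rho$ satisfies $\rho[0,t]=\lambda h(t)$ for all $t\le x$, then \eqref{eq:hm} yields
\begin{equation}\label{eq:indifference}
\int_{[0,x]}\Big(m(x)+\frac tD\Big)\rho(dt)
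=\lambda\Big(m(x)h(x)+\frac{xh(x)-I(x)}D\Big)=\lambda .
\end{equation}
Suppose $x\ge0$, so that $n\le m(x)$. If $x<y$, the probability of approval is at most $u^+\le u$ by \eqref{eq:indifference}. If $x\ge y$, it is $an+r\le am(y)+r=u$.

Suppose instead $x'\ge0$, so that $n'\le m(x')$. If $x'\le z$, the probability of approval is at most $u$ by \eqref{eq:indifference}. If $x'>z$, it is $an'+r'\le am(z)+r'=u$.

Honesty has $(x,n)=(y,m(y))$. It attains $u$ at no cost and gives the receiver $\int(y-t)\,d\rho^+=\Gamma=w^*$.

Finally, $w^*=ay-Dr\ge G$ would require $a=1$ and $y=G$, and hence $r=r'=0$. But $r'=0$ forces $z=0$, and $r=r'$ forces $y=z$. So $w^*<G$. \qed

\subsection{Proofs of Lemma~\ref{lem:balanced} and Theorem~\ref{thm:optimal}(ii)--(iii)}

\emph{Balanced triples exist.} Fix $w\in(0,G)$ and let
\[
\zeta(\sigma)\equiv\frac{D\big(K(\sigma)-w\big)}{D+2w-\sigma},\qquad\sigma\in[0,D+w].
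\]
This function is continuous and positive, and $\zeta(0)<G=Y_-(0)$. Suppose that $Y_-(\sigma)\le\zeta(\sigma)$ somewhere on $[0,D+w]$. By right-continuity there is a least such $\sigma$, and it is positive. Taking limits from the left gives $\zeta(\sigma)\le Y_+(\sigma)$, so we may set $z=y=\zeta(\sigma)$. If there is no such point, set $\sigma=D+w$, $z=\zeta(\sigma)$ and $y=Y_-(\sigma)$.

\emph{The sign of the slack.} For a $w$-balanced triple, $y=K(\sigma)-\sigma m(y)$ and \eqref{eq:balanced} give
\[
y+(D+w)m(y)-w+wm(z)=(D+2w-\sigma)\Big(\frac zD+m(z)\Big).
\]
Multiplying by $h(z)$ and using \eqref{eq:ode} and \eqref{eq:Gamma},
\[
N(z,y)\big(\Gamma(z,y)-w\big)=(D+2w-\sigma)e^{J(z)}-(D+2w).
\]
Thus $\Gamma(z,y)-w$ has the sign of $\Delta$. In particular, $\Delta\ge0$ implies $w^*\ge w$, and every $w^*$-balanced triple has $\Delta\le0$.

\emph{The upper bound.} Take a $w$-balanced triple with $\Delta\le0$, and any pair $(\tau,\phi)$. Let $q$, $r$ and $V$ be as in \eqref{eq:pass}--\eqref{eq:fail}. The probability of approval in state $s$ lies in $[r,q]$, so it equals $r+(q-r)\alpha(s)$ for some rule $\alpha$. By \eqref{eq:cutoff},
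\begin{equation}\label{eq:ub1}
W+\sigma U\le(q-r)K(\sigma)+(\sigma-D)r .
\end{equation}
Evaluate \eqref{eq:pass} and \eqref{eq:fail} at $t=z$, and add them with the non-negative weights $(D+w-\sigma)/D$ and $w/D$. Using \eqref{eq:balanced}, and then $\Delta\le0$,
\begin{equation}\label{eq:ub2}
(q-r)K(\sigma)+(\sigma-D)r-w\le V(D+2w-\sigma)\big(e^{J(z)}-1\big)\le\sigma V .
\end{equation}
Together, these inequalities give
\begin{equation}\label{eq:ub3}
W\le w+\sigma(V-U).
\end{equation}

The test of Theorem~\ref{thm:optimal}(i) has $W=w^*$ and $U=V$, so $w^*\le w$. This proves Lemma~\ref{lem:balanced}. Now take $w=w^*$. If $C\le\kappa$, every equilibrium has $V-U\le\kappa$. Since $\sigma\le D+w^*$, \eqref{eq:ub3} proves part (iii) of the theorem, and $\kappa=0$ gives part (ii). \qed

\subsection{Proof of Theorem~\ref{thm:structure}}

In such an equilibrium $W=w^*>0$, so $V=U>0$ and $q>r$. Both \eqref{eq:ub1} and \eqref{eq:ub2} must bind at $w=w^*$. Equality in \eqref{eq:ub1} means that $\alpha$ has cutoff $-\sigma$, which is (i).

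Inequality \eqref{eq:fail} has positive weight in \eqref{eq:ub2}, so it binds at $z$. The function $t\mapsto t(q-r)-D(1-q)-VI(t)$ is strictly concave, is non-positive on $[0,G]$, and vanishes at $z>0$. It is therefore negative at $0$, so $q<1$. Comparing with \eqref{eq:pass} at $z$ gives $r\ge1-q$. This proves (ii).

States above $-\sigma$ have positive probability because $G>0$. So do states below $-\sigma$, since otherwise $D+G=\E[s^-]\le\sigma\le D+w^*<D+G$. By (i), the bounds $q$ and $r$ are then attained by actual inputs. Thus \eqref{eq:dilution} binds at $z$ for the set of rejected grades, and this set is uncountable by Lemma~\ref{lem:dilution}. The whole argument is unaffected if $A$ is modified on a set of equilibrium probability zero, so (iii) follows.

If $\sigma<D+w^*$, then \eqref{eq:pass} also has positive weight and binds at $z$. Hence $r=1-q$, and the previous paragraph applies to approved grades as well. \qed

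\subsection{Proof of Remark~\ref{rem:ties}}\label{app:ties}

Consider a two-grade test that passes input $i$ with probability $\varepsilon(\alpha_y(i)+y/D)$. Describe a falsification strategy by $(x,n)$, as in the proof of Theorem~\ref{thm:optimal}(i). Approving the passing grade is worth $\varepsilon(x-y)$ to the receiver. Approving the failing grade is worth $-D-\varepsilon(x-y)$, which is negative for all strategies if $\varepsilon$ is small. The agent is thus approved with probability $\varepsilon(n+y/D)\one_{\{x\ge y\}}$, which is maximized only at $(x,n)=(y,m(y))$.

Run this test with probability $\eta\in(0,1)$ and $\tau^{z,y}$ otherwise, and announce which was run. Honesty maximizes the probability of approval in both. So every best response has $(x,n)=(y,m(y))$, and gives the receiver $(1-\eta)w^*$. \qed

\section{Proof of Theorem~\ref{thm:guarantee}}\label{app:guarantee}

\subsection{Preliminaries}

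For $b\ge-1$, $\sigma>\max\{0,-b\}$ and $g\ge2.89$, define
\[
F(b,\sigma,g)\equiv
\int_2^{2g}\frac{\sigma\,dt}{t(t+b)}
+\int_{\min\{\sigma,g\}}^g\frac{1-\sigma/t}{t+b}\,dt
-\int_2^{\sigma+2}\frac{dt}{t+b}.
\]
This function is strictly increasing in $g$. It is strictly convex in $\sigma$, because
\[
\partial_\sigma F=\int_2^{2g}\frac{dt}{t(t+b)}-\int_{\min\{\sigma,g\}}^g\frac{dt}{t(t+b)}-\frac1{\sigma+2+b}
\]
is strictly increasing in $\sigma$. Integration shows that $F(-1,\sigma,g)=f(\sigma,g)$ for $\sigma\le g$.

\begin{lemma}\label{lem:line}
Let $g\ge2.89$, $D>0$, $0<\sigma\le D+1$ and $z=D(g-1)/(D+2-\sigma)$. If $g-\sigma\le z\le g$, then
\[
\int_0^z\frac{dt}{t+D\min\{1,(g-t)/\sigma\}}-\ln\frac{D+2}{D+2-\sigma}=F(D-\sigma,\sigma,g).
\]
\end{lemma}

\begin{proof}
Put $b=D-\sigma$, and read the logarithmic expressions below as limits if $b=0$. Note that $Dg-bz=D(2g+b)/(b+2)$. Without the cap at $1$, the integral would be
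\[
\int_0^z\frac{\sigma\,dt}{Dg-bt}=\frac\sigma b\ln\frac{g(b+2)}{2g+b},
\]
which is the first term of $F$. The cap matters only if $\sigma<g$, and then it adds
\[
\int_0^{g-\sigma}\Big(\frac1{t+D}-\frac\sigma{Dg-bt}\Big)dt
=\ln\frac{g+b}{\sigma+b}-\frac\sigma b\ln\frac{g(\sigma+b)}{\sigma(g+b)},
\]
which is the second term. The logarithm in the statement is the third.
\end{proof}

\begin{lemma}\label{lem:F}
The number $g^*$ in Theorem~\ref{thm:guarantee} exists and is unique. Moreover, $F(b,\sigma,g)\ge0$ whenever $g\ge g^*$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $\sigma\in[2,g]$.} Let $g\in[2.89,2.9]$. For $t\ge2$, the ratio $(b+4)/(t+b)$ is at most $3/(t-1)$ if $t\le4$, and at most $1$ if $t\ge4$. Using $\ln x\le x-1$,
\[
(b+4)\int_g^{2g}\frac{dt}{t(t+b)}\le3\ln\frac{3g}{4(g-1)}+\ln\frac g2<3(0.15)+0.45<1 .
\]
So $\partial_\sigma F<0$ at $\sigma=2$, and by convexity $F$ decreases in $\sigma$ up to $2$. For $\sigma\ge g$, the ratio $F/\sigma$ equals a constant minus the average of $1/(t+b)$ over $[2,\sigma+2]$, so it increases in $\sigma$. Hence, if $F(b,\cdot,g)\ge0$ on $[2,g]$, then $F(b,\cdot,g)\ge0$ everywhere.

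\emph{Step 2: the case $b=-1$.} We have
\[
\partial_\sigma f=\ln\frac{(2g-1)(\sigma-1)}{(g-1)\sigma}-\frac1{\sigma+1},
\qquad
\partial_\sigma^2f=\frac1{\sigma(\sigma-1)}+\frac1{(\sigma+1)^2}.
\]
Direct evaluation gives
\[
f(2.2,\,2.89)<-0.001,\qquad f(2.2,\,2.9)>0.0017,
\]
and $0.008<\partial_\sigma f(2.2,g)<0.01$ for $g\in[2.89,2.9]$. The last bounds need only be checked at the endpoints, since $\partial_\sigma f$ is monotone in $g$. On $[2,2.2]$ we have $\partial_\sigma^2f>1/3$, so
\[
\min_{\sigma\in[2,2.2]}f(\sigma,2.9)>0.0017-\tfrac32(0.01)^2>0 .
\]
The minimum over $[2,2.2]$ is continuous and strictly increasing in $g$. So $g^*$ exists and is unique. Since $f(\cdot,g^*)$ increases beyond $2.2$, we have $F(-1,\sigma,g^*)\ge0$ for all $\sigma\in[2,g^*]$.

\emph{Step 3: the case $b>-1$.} Let $g=g^*$, $\sigma\in[2,g]$ and $c=\sigma+2$, so that $g<c<2g$. Then $F=\int_2^{2g}k(t)\,dt/(t+b)$, where
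\[
k(t)=
\begin{cases}
\sigma/t-1 & \text{on }[2,\sigma]\cup[g,c],\\
0 & \text{on }(\sigma,g),\\
\sigma/t & \text{on }(c,2g].
\end{cases}
\]
Thus $k(t)(t-c)$ is non-positive on $[2,\sigma]$ and non-negative on $[g,2g]$. Put $\theta=(b+1)/(b+2)\in(0,1)$. For $t\ge2$,
\[
\frac{b+c}{t+b}=\frac{c-1}{t-1}+\frac{t-c}{t-1}\cdot\frac{b+1}{t+b},
\qquad
\frac\theta{t-1}\le\frac{b+1}{t+b}\le\theta .
\]
Use the upper bound on $[2,\sigma]$ and the lower bound on $[g,2g]$. This gives
\begin{equation}\label{eq:mix}
(b+c)F(b,\sigma,g)\ge(1-\theta)(c-1)F(-1,\sigma,g)+\theta\,\Theta(\sigma,g),
\end{equation}
where, with $\ell(t)\equiv c/(t-1)-(c-1)/(t-1)^2$,
\[
\Theta(\sigma,g)\equiv\int_2^\sigma\Big(\frac\sigma t-1\Big)dt+\int_g^{2g}\frac\sigma t\,\ell(t)\,dt-\int_g^{c}\ell(t)\,dt .
\]

It remains to show that $\Theta>0$ on $[2,2.9]\times[2.89,2.9]$. On this rectangle,
\[
\partial_g\Theta=\frac\sigma g\,\ell(2g)+\Big(1-\frac\sigma g\Big)\ell(g)>0,
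\]
because $0.68<\sigma/g<1.004$, $\ell(2g)>0.6$ and $0<\ell(g)<3$. So it suffices to take $g=2.89$. Integrating,
\begin{multline*}
\Theta=\sigma\ln\frac\sigma2-\sigma+1+\sigma(\sigma+2)A_1-\sigma(\sigma+1)A_2\\
-(\sigma+2)\ln\frac{\sigma+1}{g-1}+\frac{\sigma+1}{g-1},
\end{multline*}
where
\[
A_1=\ln\frac{2g-1}{2g-2}\approx0.23472,
\qquad
A_2=\frac1{g-1}-\frac1{2g-1}-A_1\approx0.08518 .
\]
This expression is convex in $\sigma$, since
\[
\partial_\sigma^2\Theta=\frac1\sigma-\frac1{\sigma+1}+\frac1{(\sigma+1)^2}+2(A_1-A_2)>0 .
\]
At $\sigma=2.5$ we have $\Theta>0.03$ and $|\partial_\sigma\Theta|<0.02$; the values are approximately $0.0321$ and $-0.0177$. The tangent line there is positive on $[2,3]$, and hence so is $\Theta$.

By \eqref{eq:mix} and Step 2, $F(b,\cdot,g^*)\ge0$ on $[2,g^*]$. Step 1 and monotonicity in $g$ complete the proof.
\end{proof}

\subsection{The guarantee}

By Theorem~\ref{thm:optimal}(i), it is enough to show that $w^*\ge G/g^*$. Multiplying all states by a positive constant multiplies both $w^*=W^*(\pi,0)$ and $G$ by that constant. So assume $G=g^*$.

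Take a $1$-balanced triple $(\sigma,z,y)$ and put $g=K(\sigma)\ge g^*$. Then $z=D(g-1)/(D+2-\sigma)$ and $z\le G\le g$. By Lemma~\ref{lem:balanced}, we need only show that $\Delta\ge0$. By \eqref{eq:cutoff},
\[
m(t)\le\min\{1,(g-t)/\sigma\}\qquad\text{for }t\in[0,G].
\]
If $z\ge g-\sigma$, Lemmas~\ref{lem:line} and~\ref{lem:F} give $\Delta\ge F(D-\sigma,\sigma,g)\ge0$.

If $z<g-\sigma$, then $z<g-\sigma m(y)=y$. So \eqref{eq:balanced} forces $\sigma=D+1$ and $z=D(g-1)$. The inequality $z<g-\sigma$ now reads $D<1-1/g$, and hence $D+2<3-1/g<g$. Since $m\le1$,
\[
J(z)\ge\ln(1+z/D)=\ln g>\ln(D+2),
\]
and again $\Delta\ge0$.

\subsection{Sharpness}

Fix $g\in(2.89,g^*)$ and $\sigma\in[2,2.2]$ with $f(\sigma,g)<0$. For small $\eta>0$, let the states be
\[
-\sigma-\frac{g-1}\eta,\qquad-\sigma,\qquad-\sigma+\frac g\eta,
\]
with probabilities $\eta$, $1-2\eta$ and $\eta$. Then
\[
D=\sigma-1,\quad K(\sigma)=g,\quad G=g-\sigma\eta,\quad Y(\sigma)=[\,g-\sigma(1-\eta),\,G\,].
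\]
Let $z=D(g-1)$. Since $1\le D\le1.2$, we have $g-\sigma\le z\le2.28<G$ for small $\eta$. So $(\sigma,z,G)$ is $1$-balanced. By Lemma~\ref{lem:rules} and \eqref{eq:cutoff}, on $[0,G]$,
\[
\min\{1-\eta,(g-t)/\sigma\}\le m(t)\le\min\{1,(g-t)/\sigma\}.
\]
Lemma~\ref{lem:line} then shows that $\Delta\to F(-1,\sigma,g)=f(\sigma,g)<0$ as $\eta\to0$. For small $\eta$, Lemma~\ref{lem:balanced} and Theorem~\ref{thm:optimal}(ii) give
\[
\frac{W^*(\pi,0)}{G}\le\frac1{g-\sigma\eta}.
\]
Let $\eta\to0$ and then $g\uparrow g^*$. \qed

\end{document}
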